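# Bound-preserving central-upwind schemes at optimal Courant numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Kurganov and Wu proved that a limited central-upwind scheme is bound-preserving up to a Courant number between 1/4 and 1/2. We give a new convex decomposition that allows every Courant number below 1. We then determine, for every order, the Courant number up to which bound preservation is compatible with accuracy that is uniform up to the boundary of the invariant region. This is done for polyhedral regions and for the Euler equations, including vacuum and zero pressure. A local limiter achieves uniform accuracy below the threshold, and no conservative flux achieves it above.

## 1. Setting and previous results

Consider $u_t+\sum_{i=1}^d\partial_if_i(u)=0$ on a Cartesian mesh with steps $h_i$. Put $h=\max h_i$ and keep the ratios $h_i/h$ fixed. The forward Euler step in a cell $Q$ is
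$$
\bar u_Q^{\rm new}=\bar u_Q-\sum_i\frac{\Delta t}{h_i}\big(F^+_{Q,i}-F^-_{Q,i}\big), \tag{1}
$$
where $F^\pm_{Q,i}$ are the fluxes on the upper and lower faces in direction $i$. Let $G$ be closed and convex. The step is *bound-preserving* (BP) if it keeps the averages in $G$. As usual, this property passes to strong-stability-preserving time integrators.

Given speed bounds $\alpha_i>0$, define the Courant number and the directional weights by
$$
\tau=\Delta t\sum_i\frac{\alpha_i}{h_i},\qquad \theta_i=\frac{\alpha_i/h_i}{\sum_j\alpha_j/h_j}.
$$
Thus $\Delta t/h_i=\tau\theta_i/\alpha_i$.

At a face with traces $u^\pm$ and one-sided speeds $-b\le0\le a$, $a+b>0$, the central-upwind (CU) flux [2] is
$$
F=F^{\rm HLL}+\beta\frac{ab}{a+b}D,\qquad
F^{\rm HLL}=\frac{af_i(u^-)+bf_i(u^+)-ab(u^+-u^-)}{a+b}. \tag{2}
$$
Here $D=\operatorname{minmod}(u^+-u^*,u^*-u^-)$, $u^*$ is the HLL intermediate state, and $\beta\in[0,1]$ scales the anti-diffusion. Note that $|D|\le|u^+-u^-|$.

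For the Euler equations, write the pressure as $\rho T$, so that
$$
u=\rho\Big(1,v,\tfrac12|v|^2+\tfrac{T}{\gamma-1}\Big),\qquad f_i(u)=v_iu+\rho T(0,e_i,v_i).
$$
The states with $\rho,T>0$ form the interior of the convex cone
$$
K=\{(\rho,m,E):\rho\ge0,\ E\ge0,\ |m|^2\le2\rho E\}.
$$

The best earlier results that I know are the following; see also the survey [11].

* **CU schemes.** Cui, Kurganov and Wu [1, Theorems on the 1-D and 2-D convex decompositions] limit the slopes and $\beta$ in the second-order scheme. They prove BP under $\Delta t\sum_i\max(a+b)/h_i\le1/2$. If $\alpha_i$ is the largest one-sided speed, the permitted $\tau$ lies between $1/4$ (for a gas at rest) and $1/2$.
* **Order $r$.** Put $k=\lceil r/2\rceil$. Zhang and Shu [3] obtain BP for $\tau\le1/(k(k+1))$. Cui, Ding and Wu [4] show that this is optimal among cell average decompositions in one dimension, and find the optimal decompositions in two. See also [5].
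* **Flux limiters.** These give BP under time steps of the size allowed by a first-order scheme [6–8]. For one-dimensional scalar laws, Xu [6] proves third-order accuracy under an additional CFL restriction. As I recall, the constant $1/\sqrt{12}$ occurs there, and I claim no novelty for that case.
* **Accuracy for systems.** Accuracy proofs for local limiters with nonlinear constraints assume that the states stay away from $\partial G$; see, for example, [9]. The optimization limiters of [10] act on all cell averages at once and are globally conservative.

## 2. Results

### 2.1 The CU scheme at every Courant number below 1

Put $g_i^\pm(u)=u\pm f_i(u)/\alpha_i$. Let $G_i^\pm$ be closed convex sets with
$$
\tfrac12(G_i^++G_i^-)\subset G. \tag{3}
$$
At each face in direction $i$, assume $a,b\le\alpha_i$ and one of the following.

* **(H1)** The Riemann problem with data $u^\pm$ has a bounded weak solution $w(x/t)$ that equals $u^-$ for $x/t<-b$ and $u^+$ for $x/t>a$, and $g_i^\pm(w)\in G_i^\pm$.
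* **(H2)** $G=G_i^\pm$ is a cone containing $au-f_i(u)$ and $bu+f_i(u)$ for $u=u^\pm$.

Hypothesis (H1) covers the general setting of [1], in which Riemann solutions stay in $G$. Let $S$ contain the states occurring in these solutions, and let $\alpha_i$ bound the wave speeds between any two states of $S$. For $u,u'\in S$, the state $\frac12(g_i^+(u)+g_i^-(u'))$ is the average of a Riemann solution. Hence the closed convex hulls of $g_i^\pm(S)$ satisfy (3). In this generality $\alpha_i$ may exceed the largest one-sided speed. For the Euler equations it need not.

**Theorem 1.** Fix $0<\nu<1$. Let $u_i^L,u_i^R$ be the traces in direction $i$ of a linear reconstruction with mean $\bar u\in G$. Scale the slopes so that
$$
Z_i:=\bar u-\frac{\nu}{1-\nu}\,\frac{f_i(u_i^R)-f_i(u_i^L)}{2\alpha_i}\in G. \tag{4}
$$
In (2), take the largest $\beta\in[0,1]$ for which
$$
g_i^+(u^-)-2F/\alpha_i\in G_i^-,\qquad g_i^-(u^+)+2F/\alpha_i\in G_i^+. \tag{5}
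$$

1. Condition (4) holds for zero slope, and for every slope if $\nu\le1/2$. Condition (5) holds for $\beta=0$.
2. The CU scheme is BP for all $\tau\le\nu$.
3. For the Euler equations with the speeds of [1], one can take $\alpha_i$ to be the largest one-sided speed in direction $i$, and preserve $\rho,T>0$.
4. For a smooth profile with $g_i^\pm(u)$ in compact subsets of the interiors of $G_i^\pm$, both scalings are inactive for small $h$.
5. No scaling of the minmod slopes and the anti-diffusion gives BP in general for $\tau>1$.

For the Euler equations with $\nu=1/2$, the reconstruction of [1] is unchanged and the time step is up to twice theirs. As $\nu\to1$, the gain tends to a factor between two and four.

### 2.2 The exact threshold for uniform accuracy

Fix $r\ge2$. Let $\mathcal P$ be the set of polynomials of total degree at most $r-1$ that are nonnegative on all of $\mathbb R^d$. Define
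$$
\omega_r=\sup\Big\{\nu\ge0:\ \int_{[0,1]^d}(p-\nu\,\theta\cdot\nabla p)\ge0\ \text{ for all }p\in\mathcal P\Big\}.
$$

Fix $M,\eta>0$. We consider three classes of profiles on $\mathbb R^d$.

* **(P)** $G$ is defined by finitely many affine inequalities $\ell\ge0$. For each of them,
 $$\ell(f_i(u))=c_{\ell,i}+V_{\ell,i}(u)\,\ell(u)\quad\text{on }G,$$
 where $c_{\ell,i}$ is constant, $V_{\ell,i}$ is Lipschitz and $|V_{\ell,i}|\le\alpha_i$. The profile takes values in $G$ and $\|u\|_{C^r}\le M$. This includes the maximum principle for scalar laws with smooth flux.
* **(E)** The system is the Euler equations with $G=K$ and $(d-2)\gamma\le d$. (This always holds for $d\le2$, and means $\gamma\le3$ for $d=3$.) The functions $\rho,v,T$ have $C^r$ norm at most $M$, and
 $$\rho\ge0,\qquad T\ge0,\qquad |v_i|+\sqrt{\gamma T}\le\alpha_i-\eta.$$
* **(E+)** As in (E), with $T\ge\eta$. Vacuum is still allowed.

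Let $F^{\rm ex}$ denote the exact face averages of $f_i(u)$.

**Theorem 2.** Let $0<\nu<1$. Assume $\nu<\omega_r$ in cases (P) and (E+), and $\nu<\omega_{\max(r,3)}$ in case (E). There is a limiter, independent of $\Delta t$ and with a stencil of fixed finite size, that turns any flux $\hat F$ into a flux $F$ with these properties.

1. For all data in $G$, the step (1) is BP for $\tau\le\nu$. For $\tau<\nu$ it also preserves the interior of $G$.
2. If the data are the cell averages of a profile in the class and $h\le h_0$, then
$$
\sup|F-F^{\rm ex}|\le C\big(\sup|\hat F-F^{\rm ex}|+h^r\big).
$$

The constants $C,h_0$ are uniform over the class. In particular, they do not depend on the distance from $u$ to $\partial G$.

The CU flux provides an input with $\hat F-F^{\rm ex}=O(h^r)$ when $f_i(u)$ is bounded in $C^r$. Take a reconstruction with pointwise error $O(h^r)$. Project its traces onto a closed convex set $B$ that contains the range of $u$ and on which the $f_i$ are Lipschitz and the speeds are bounded. Then apply (2) with $\beta=1$ and a face quadrature of order $r$.

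For the Euler equations take $B=\{U\in K:E\le\Theta\rho\}$ with $\Theta=|\alpha|^2/2+\alpha_1^2/(\gamma(\gamma-1))$. The flux Jacobians depend only on $m/\rho$ and $E/\rho$, so they are bounded on $B\setminus\{0\}$.

**Theorem 3.** Fix $\tau$. In each case below there are profiles, depending on $h$ but with fixed $M,\eta$, for which the conclusion holds for *every* choice of fluxes in (1) that gives new averages in $G$.

1. If $\tau>\omega_r$, then $\sup|F-F^{\rm ex}|\ge ch^{r-1}$ for small $h$, with $c>0$. This happens both for linear transport in (P) and in (E+).
2. If $\tau>\omega_3$, then in class (E) the flux error is not $O(h^2)$.

The Euler profiles have $\rho,T>0$.

**Proposition 4.** With $k=\lceil r/2\rceil$ and $|\theta|$ the Euclidean norm,
$$
\omega_2=\infty,\qquad \omega_3=\omega_4=\frac1{\sqrt{12}\,|\theta|},\qquad
\omega_r\ge\frac1{k\sqrt{k^2-1}}\quad(r\ge3),
$$
with equality in the last bound if $d=1$. For $\theta=(\frac12,\frac12)$ we have $\omega_5=\omega_6=1/\sqrt{27}$. No cell average decomposition for degree $r-1$ permits a Courant number above $\omega_r$.

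| Case | Optimal cell average decomposition [3,4] | Exact threshold for (P) and (E) |
|---|---|---|
| $d=1$, $r=3,4$ | $1/6$ | $1/\sqrt{12}\approx0.289$ |
| $d=1$, $r=5,6$ | $1/12$ | $1/\sqrt{72}\approx0.118$ |
| $d=1$, $r\ge3$ | $1/(k(k+1))$ | $1/(k\sqrt{k^2-1})$ |
| $\theta=(\frac12,\frac12)$, $r=3,4$ | $1/4$ | $1/\sqrt6\approx0.408$ |
| $\theta=(\frac12,\frac12)$, $r=5,6$ | $0.129$ | $1/\sqrt{27}\approx0.192$ |

At second order, every $\nu<1$ works in (P) and (E+), and the exact threshold in (E) is $\omega_3$. Section 5 also shows that the flux of [1] is not uniformly second order in (E), however small the time step.

**Scope.** Accuracy here means spatial consistency of the flux; no convergence theorem is claimed. The stencil size in Theorem 2 comes from a compactness argument, and the endpoint $\nu=\omega_r$ is not decided. Theorem 3 concerns forward Euler steps, as in [1,3,4]. It does not apply to limiters of time-averaged fluxes such as [12].

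The splittings below follow the idea of discrete kinetic models [13,14]. Limiting a correction to a safe flux is the idea of flux-corrected transport, and projection limiters appear in [10] and earlier work.

## 3. Proof of Theorem 1

**Part 1.** Zero slope gives $Z_i=\bar u$. Either hypothesis implies $g_i^\pm(u)\in G_i^\pm$ for every trace $u$. For $\nu=1/2$,
$$
Z_i=\tfrac12\big(g_i^+(u_i^L)+g_i^-(u_i^R)\big)\in G.
$$
For smaller $\nu$, $Z_i$ lies between this state and $\bar u$.

Now let $\beta=0$ and drop the index $i$. The reflection $x\to-x$ exchanges the two conditions in (5), so it suffices to prove the first.

Under (H2), the vectors
$$
A=\frac{bu^-+f(u^-)}{a+b},\qquad B^\pm=\frac{au^\pm-f(u^\pm)}{a+b}
$$
lie in $G$. We have $u^-=A+B^-$, $f(u^-)=aA-bB^-$ and $F^{\rm HLL}=aA-bB^+$. Hence
$$
\alpha u^-+f(u^-)-2F^{\rm HLL}=(\alpha-a)A+(\alpha-b)B^-+2bB^+\in G.
$$

Under (H1), put $X=g^+(u^-)$ and $\Gamma(\xi)=f(w(\xi))-\xi w(\xi)$. The weak formulation says $\Gamma'=-w$, so $\Gamma$ has a Lipschitz representative. It satisfies
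$$
\Gamma(-\alpha)=\alpha X,\qquad
F^{\rm HLL}=\frac{a\Gamma(-b)+b\Gamma(a)}{a+b},\qquad
\Big(\frac{\Gamma}{\alpha-\xi}\Big)'=-\frac{\alpha\,g^-(w)}{(\alpha-\xi)^2}.
$$
Integrate the last identity from $-\alpha$ to $\xi<\alpha$. The weight multiplying $-g^-(w)$ has integral $(\alpha+\xi)/(2(\alpha-\xi))$. By convexity,
$$
\Gamma(\xi)=\frac{\alpha-\xi}2X-\frac{\alpha+\xi}2y(\xi),\qquad y(\xi)\in G^-.
$$
This extends to $\xi=\alpha$ because $G^-$ is closed. Substituting gives
$$
X-\frac2\alpha F^{\rm HLL}=\frac{a(\alpha-b)\,y(-b)+b(\alpha+a)\,y(a)}{\alpha(a+b)}\in G^-.
$$

**Part 2.** Put
$$
W_i=\tfrac12\Big[g_i^+(u_i^R)-\tfrac2{\alpha_i}F^+_{Q,i}\Big]+\tfrac12\Big[g_i^-(u_i^L)+\tfrac2{\alpha_i}F^-_{Q,i}\Big].
$$
By (5) and (3), $W_i\in G$. Since $u_i^L+u_i^R=2\bar u$,
$$
(1-\nu)Z_i=\bar u-\tfrac\nu2\big(g_i^+(u_i^R)+g_i^-(u_i^L)\big).
$$
Using $\Delta t/h_i=\tau\theta_i/\alpha_i$, we can therefore write (1) as
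$$
\bar u^{\rm new}=\Big(1-\frac\tau\nu\Big)\bar u+\frac{\tau(1-\nu)}{\nu}\sum_i\theta_iZ_i+\tau\sum_i\theta_iW_i. \tag{6}
$$
For $\tau\le\nu$ this is a convex combination of points of $G$.

**Part 3.** Let $\rho,T>0$ and $z=s\pm v_i\ge\sqrt{\gamma T}$. The vector $su\pm f_i(u)=zu\pm\rho T(0,e_i,v_i)$ has positive density. Its value of $2\rho E-|m|^2$ is
$$
\rho^2T\Big(\frac{2z^2}{\gamma-1}-T\Big)>0.
$$
So it lies in the interior of $K$. The speeds of [1] satisfy $a\ge v_i+\sqrt{\gamma T}$ and $b\ge\sqrt{\gamma T}-v_i$ at both traces, which gives (H2).

To choose the slopes before $\alpha_i$ is known, start from the positive reconstruction of [1]. Test (4) with $\alpha_i$ replaced by the larger value of $|v_i|+\sqrt{\gamma T}$ at $u_i^L$ and $u_i^R$. Halve the slope until the tested state is interior to $K$. This terminates because $\bar u$ is interior, and no halving is needed if $\nu\le1/2$.

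The final $\alpha_i$ is at least the tested speed. So $Z_i$ lies between $\bar u$ and the tested state, and is interior. By (6), so is $\bar u^{\rm new}$.

**Part 4.** Without scaling, $Z_i=u+O(h)$, and the two states in (5) are $g_i^-(u)+O(h)$ and $g_i^+(u)+O(h)$. By (3), $u$ stays a positive distance from $\partial G$. Hence all conditions hold for small $h$.

**Part 5.** Take $u_t+u_x=0$ and $G=[0,\infty)$, with average $1$ in one cell and $0$ elsewhere. All minmod slopes vanish, and $b=0$ removes the anti-diffusion. The new average in that cell is $1-\tau$. ∎

## 4. Proof of Theorem 2

We use the coordinates $\xi_i=x_i/h_i$, in which cells are unit cubes. A function bounded in $C^r$ with respect to $x$ has $r$-th derivatives of size $O(h^r)$ with respect to $\xi$. Write $\|\cdot\|_A$ for the supremum norm on $A$, and $Q^*$ for the cube of side 3 concentric with $Q$. Let $U_Q[F]$ be the right side of (1) at $\tau=\nu$.

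### 4.1 The limiter

First choose a base flux $F^0$ with $U_Q[F^0]\in G$. For the Euler equations take $F^0=0$. In case (P) take the Lax–Friedrichs flux
$$
F^0=\tfrac12\big(f_i(\bar u_Q)+f_i(\bar u_{Q'})\big)-\tfrac{\alpha_i}2(\bar u_{Q'}-\bar u_Q),\qquad Q'=Q+e_i.
$$
It satisfies
$$
\ell(F^0)-c_{\ell,i}=\tfrac12\big(\alpha_i+V_{\ell,i}(\bar u_Q)\big)\ell(\bar u_Q)-\tfrac12\big(\alpha_i-V_{\ell,i}(\bar u_{Q'})\big)\ell(\bar u_{Q'}), \tag{7}
$$
and hence $\ell(U_Q[F^0])\ge(1-\nu)\ell(\bar u_Q)\ge0$.

A *block* $\Omega$ is a cube of $n^d$ cells, where $n$ will be a large fixed integer. For a face $\sigma$ in $\Omega$ with centre $\xi_\sigma$, put
$$
\chi_\sigma=\kappa_n\min\{1,\operatorname{dist}(\xi_\sigma,\partial\Omega)/\sqrt n\}.
$$
Choose $\kappa_n$ so that these weights sum to $n^d$ over the faces in each direction. Then $\kappa_n\to1$. There are numbers $\delta_n\to0$ and $t_Q\in[0,1]$ such that
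$$
|\chi_\sigma-t_Q|\le\delta_n\quad\text{for all faces $\sigma$ of all cells }Q\subset\Omega. \tag{8}
$$

Let $\mathcal C_\Omega$ be the set of flux arrays $\Psi$, supported on the interior faces of $\Omega$, such that
$$
U_Q[F^0+\Psi]\in G\quad\text{for all }Q\subset\Omega.
$$
This set is closed and convex, and it contains $0$. Let $\Psi^\Omega$ be the Euclidean projection of $\chi(\hat F-F^0)$ onto $\mathcal C_\Omega$. The limited flux is
$$
F=F^0+n^{-d}\sum_\Omega\Psi^\Omega,
$$
where the sum runs over all blocks of the mesh, overlapping ones included. At any fixed face the weights $\chi_\sigma$ of the different blocks sum to $n^d$. So $F=\hat F$ wherever the projections are inactive.

Each cell lies in exactly $n^d$ blocks. Thus $U_Q[F]$ is the mean of $n^d$ states $U_Q[F^0+\Psi^\Omega]\in G$. For $\tau\le\nu$ the update is $(1-\tau/\nu)\bar u_Q+(\tau/\nu)U_Q[F]$. This proves assertion 1.

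For assertion 2, put $\Psi^{\rm ex}=\chi(F^{\rm ex}-F^0)$ in each block. Projections are nonexpansive, so
$$
|\Psi^\Omega-\Psi^{\rm ex}|\le|\chi(\hat F-F^{\rm ex})|+\operatorname{dist}(\Psi^{\rm ex},\mathcal C_\Omega).
$$
Also $F^0+n^{-d}\sum_\Omega\Psi^{\rm ex}=F^{\rm ex}$. It remains to prove, for a sufficiently large fixed $n$, that
$$
\operatorname{dist}(\Psi^{\rm ex},\mathcal C_\Omega)\le Ch^r. \tag{9}
$$

### 4.2 Nonnegative functions

In this subsection $\phi\in C^r(\mathbb R^d)$ is nonnegative, and $N$ bounds its derivatives of order $r$ on $\mathbb R^d$.

**Lemma 5.** For every cube $A$ and every $\delta>0$ there is $C$ such that, for all such $\phi$,
$$
\min_{p\in\mathcal P}\|\phi-p\|_A\le\delta\|\phi\|_A+CN.
$$

*Proof.* Otherwise there are $\phi_j$ with $\|\phi_j\|_A=1$ whose distance from $\mathcal P$ exceeds $\delta+jN_j$. Since $0\in\mathcal P$, we get $N_j\to0$.

The Taylor polynomials of degree $r-1$ at a fixed point differ from $\phi_j$ by $O(N_j)$ on each compact set. They are bounded on $A$, so a subsequence converges to a polynomial $p$. Along it, $\phi_j\to p$ locally uniformly on $\mathbb R^d$. Hence $p\in\mathcal P$, a contradiction. ∎

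**Lemma 6.** Let $\nu<\min(1,\omega_r)$. There are $c,C>0$ such that, whenever $|\mu_i|\le\nu\theta_i$ for all $i$,
$$
I_\mu\phi:=\int_Q(\phi-\mu\cdot\nabla\phi)\ge c\|\phi\|_{Q^*}-CN.
$$

*Proof.* Choose $\nu<\nu'<\omega_r$. The set $\mathcal P$ is invariant under translations and coordinate reflections, and $I_\mu$ is affine in $\mu$. So $I_\mu p\ge0$ for all $p\in\mathcal P$ when $|\mu_i|\le\nu'\theta_i$. For $|\mu_i|\le\nu\theta_i$, equivalence of norms on polynomials then gives
$$
I_\mu p\ge(1-\nu/\nu')\int_Qp\ge2c\|p\|_{Q^*}.
$$
Writing the derivative terms as face integrals shows $|I_\mu\psi|\le3\|\psi\|_Q$ for any $\psi$. Thus
$$
I_\mu\phi\ge2c\|\phi\|_{Q^*}-(3+2c)\|\phi-p\|_{Q^*}.
$$
Apply Lemma 5 with $\delta=c/(3+2c)$. ∎

For a cell $Q\subset\Omega$ with faces $\sigma_i^\pm$, define
$$
L_Q\phi=\int_Q\phi-\sum_i\mu_i\Big(\chi_{\sigma_i^+}\int_{\sigma_i^+}\phi-\chi_{\sigma_i^-}\int_{\sigma_i^-}\phi\Big).
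$$
The same formula applies to any continuous scalar or vector function. Since $\chi$ vanishes on $\partial\Omega$, we have $\sum_QL_Q\phi=\int_\Omega\phi$.

By (8), $|L_Q\phi-I_{t_Q\mu}\phi|\le2\delta_n\|\phi\|_Q$. So for all large $n$ and all $\phi\ge0$,
$$
L_Q\phi\ge\tfrac c2\|\phi\|_{Q^*}-CN, \tag{10}
$$
with constants independent of $n$.

### 4.3 Case (P)

We use Hoffman's theorem [15]. For each matrix $A$ there is $C_A$ such that, whenever the system $Ax\le y$ is solvable, every $x$ lies within $C_A|(Ax-y)_+|$ of a solution.

Fix one constraint $\ell$ and put $\phi=\ell(u)\ge0$. By (7) and (P), the quantities $\ell(F^0)-c_{\ell,i}$ and $\ell(F^{\rm ex})-c_{\ell,i}$ on the faces of $Q$ are bounded by $2\alpha_i\|\phi\|_{Q^*}$.

In the flux $F^0+\Psi^{\rm ex}=(1-\chi)F^0+\chi F^{\rm ex}$, replace $\chi$ by $t_Q$. In $\ell(F^{\rm ex})$, replace $V_{\ell,i}(u)$ by its value at the centre of $Q$. For some $\mu$ with $|\mu_i|\le\nu\theta_i$, this gives
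$$
\ell\big(U_Q[F^0+\Psi^{\rm ex}]\big)\ge(1-t_Q)(1-\nu)I_0\phi+t_QI_\mu\phi-C'(\delta_n+h)\|\phi\|_{Q^*},
$$
with $C'$ independent of $n$. Choose $n$ and $h_0$ so that $C'(\delta_n+h_0)\le(1-\nu)c$. By Lemma 6, the right side is at least $-Ch^r$.

So $\Psi^{\rm ex}$ violates the linear inequalities defining $\mathcal C_\Omega$ by $O(h^r)$. Their matrix is independent of $h$ and of the data, and $0$ is a solution. Hoffman's theorem gives (9).

### 4.4 Reduction of the Euler equations to transport

Put $\mathcal M(w)=(1,w,|w|^2/2)\in K$. For $s\in\{-1,1\}^d$ define
$$
\pi_s=\prod_i\frac{\alpha_i+s_iv_i}{2\alpha_i},\qquad (\zeta_s)_i=\frac{s_iT}{\alpha_i+s_iv_i},
$$
$$
\phi_s=\pi_s\rho\,\mathcal M(v+\zeta_s)+\pi_s\rho\Big(0,0,\frac T{\gamma-1}-\frac{|\zeta_s|^2}2\Big). \tag{11}
$$
All factors are bounded in $C^r$, since $\alpha_i+s_iv_i\ge\sqrt{\gamma T}+\eta$. Moreover,
$$
|\zeta_s|^2\le\frac{dT}\gamma\le\frac{2T}{\gamma-1},
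$$
and the first inequality is strict if $T>0$. So both terms of (11) lie in $K$.

Under the probability weights $\pi_s$, the signs $s_i$ are independent, and
$$
\mathbb E[\alpha_is_i]=v_i,\qquad \mathbb E[\zeta_s]=0,\qquad \mathbb E[\alpha_is_i\zeta_s]=Te_i.
$$
Since $\phi_s=\pi_s\big(u+\rho(0,\zeta_s,v\cdot\zeta_s)\big)$, it follows that
$$
\sum_s\phi_s=u,\qquad \sum_s\alpha_is_i\phi_s=f_i(u).
$$
Consequently
$$
U_Q[\Psi^{\rm ex}]=\sum_sL_Q^s\phi_s, \tag{12}
$$
where $L_Q^s$ is $L_Q$ with $\mu_i=s_i\nu\theta_i$.

**Case (E+).** Each $\phi_s$ is $\rho$ times a vector in a fixed compact subset of the interior of $K$. Cover that subset by finitely many small cubes inside $K$. Their vertices generate a polyhedral cone $K'\subset K$ containing all values of the $\phi_s$, and hence all cell averages of $u$.

For each linear inequality $\ell\ge0$ defining $K'$, (10) and (12) give $\ell(U_Q[\Psi^{\rm ex}])\ge-Ch^r$. Hoffman's theorem, applied to the constraints $U_Q[\Psi]\in K'$, gives (9).

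### 4.5 Case (E)

Now $\nu<\omega_{\max(r,3)}$. The numbers $\omega_r$ are nonincreasing in $r$, so Proposition 4 gives $|\mu|^2<1/12$ for each of the $2^d$ vectors $\mu$ in (12). Fix one of them.

When $L_Q\varrho>0$, the internal energy $E-|m|^2/(2\rho)$ of the vector $L_Q(\varrho\mathcal M(w))$ is
$$
J_Q(\varrho,w)=\frac12\Big(L_Q(\varrho|w|^2)-\frac{|L_Q(\varrho w)|^2}{L_Q\varrho}\Big)=\frac12\min_{z\in\mathbb R^d}L_Q(\varrho|w-z|^2).
$$
It is homogeneous of degree one in $\varrho$ and two in $w$, and is unchanged when a constant is added to $w$. It can be negative in a single cell. The key fact is that its sum over a large block is positive.

**Lemma 7.** For all sufficiently large $n$, we have $\sum_{Q\subset\Omega}J_Q(p,q)>0$ for every nonzero $p\in\mathcal P$ and every nonconstant vector polynomial $q$ of degree at most $r-1$.

*Proof.* By (10), $L_Qp\ge\frac c2\|p\|_Q>0$, so $J_Q$ is defined. Suppose the claim fails for pairs $p_n,q_n$ along a sequence $n\to\infty$, with $\Omega=[0,n]^d$. Write
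$$
p_n(\xi)=P_n(\xi/n),\qquad q_n(\xi)=W_n(\xi/n).
$$
Normalize so that $W_n(0)=0$ and $P_n,W_n$ have norm 1 on $[0,1]^d$. Along a subsequence they converge to a nonzero polynomial $P\ge0$ and a nonconstant polynomial $W$.

On a cell $Q$ with centre $\xi_Q$, the function $\tilde q=n(q_n-q_n(\xi_Q))$ is bounded uniformly in $n$ and $Q$. Together with the lower bound on $L_Qp_n$, this gives
$$
|n^2J_Q(p_n,q_n)|=|J_Q(p_n,\tilde q)|\le C\|p_n\|_Q\le C.
$$

Fix $y\in(0,1)^d$ with $P(y)>0$, and let $Q$ contain $ny$. The weights $\chi$ on the faces of $Q$ tend to 1. Uniformly on $Q$, we have $p_n\to P(y)$ and $\tilde q-DW(y)(\xi-\xi_Q)\to0$. For any matrix $A$, with $|A|$ its Frobenius norm,
$$
I_\mu1=1,\qquad I_\mu\big(A(\xi-\xi_Q)\big)=-A\mu,\qquad I_\mu|A(\xi-\xi_Q)|^2=|A|^2/12.
$$
Dominated convergence now yields
$$
n^{2-d}\sum_QJ_Q(p_n,q_n)\to\frac12\int_{[0,1]^d}P\Big(\frac{|DW|^2}{12}-|DW\mu|^2\Big).
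$$
The limit is at least $\frac12(\frac1{12}-|\mu|^2)\int P|DW|^2>0$, a contradiction. ∎

Fix $n$ so that (10) and Lemma 7 hold for all $2^d$ vectors $\mu$. From now on, constants may depend on $n$.

We use the following *clipping* observation. If $n^d$ numbers $x_Q\ge-\delta$ have nonnegative sum, there are numbers $x_Q'\ge0$ with the same sum and $|x'_Q-x_Q|\le n^d\delta$. To obtain them, set the negative numbers to zero and scale the others down by a common factor.

**Lemma 8.** Let $\varrho\ge0$ and $w$ be bounded in $C^r$ with respect to $x$, and put $\phi=\varrho\mathcal M(w)$. There are states $Y_Q\in K$ with
$$
\sum_{Q\subset\Omega}Y_Q=\int_\Omega\phi,\qquad |Y_Q-L_Q\phi|\le Ch^r.
$$

*Proof.* Let $\xi_0$ be the centre of $\Omega$. Put $A=\|\varrho\|_\Omega$ and $B=\|w-w(\xi_0)\|_\Omega$. Let $\Lambda$ be a large constant, fixed in the first case.

*Case 1: $A>\Lambda h^r$ and $B>\Lambda h^r$.* Consider the pairs $(p,q)$ of Lemma 7 with $q(\xi_0)=0$ and $\|p\|_\Omega=\|q\|_\Omega=1$. They form a compact set, and each $L_Q$ is continuous in the supremum norm. By (10) and Lemma 7, there are $c'>0$ and a uniform neighbourhood of this set in which every pair $(\tilde\varrho,\tilde w)$ satisfies
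$$
\min_QL_Q\tilde\varrho\ge c',\qquad \sum_QJ_Q(\tilde\varrho,\tilde w)>0.
$$
If $\Lambda$ is large enough, the pair $(\varrho/A,(w-w(\xi_0))/B)$ lies in this neighbourhood. This follows from Lemma 5 for the first entry and from Taylor's theorem for the second. Hence
$$
L_Q\varrho\ge c'A,\qquad \sum_QJ_Q(\varrho,w)>0.
$$

The minimizers $z_Q=L_Q(\varrho w)/L_Q\varrho$ are therefore uniformly bounded. So the nonnegative function $\varrho|w-z_Q|^2$ has $r$-th derivatives $O(h^r)$ with respect to $\xi$, and (10) gives $J_Q\ge-Ch^r$. Clip the numbers $J_Q$ to $J'_Q\ge0$ and take
$$
Y_Q=L_Q\phi+(0,0,J_Q'-J_Q).
$$
These states have positive density and nonnegative internal energy, and they have the required sum and error.

*Case 2: $\min(A,B)\le\Lambda h^r$.* Both $A$ and $B$ are bounded, so $AB\le Ch^r$. If $A=0$, take $Y_Q=0$. Otherwise put $\overline{\mathcal M}=\int_\Omega\phi\big/\int_\Omega\varrho$. This is a bounded element of $K$, and
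$$
\|\phi-\varrho\overline{\mathcal M}\|_\Omega\le CAB\le Ch^r.
$$
By (10), $L_Q\varrho\ge-Ch^r$, and these numbers sum to $\int_\Omega\varrho>0$. Clip them to $m_Q\ge0$ and take $Y_Q=m_Q\overline{\mathcal M}$. ∎

Lemma 8 handles the first term of (11). The same conclusion holds for the second term, by (10) and clipping of its only nonzero component.

Sum over both terms and over $s$. Since $K$ is a convex cone, (12) gives states $Y_Q\in K$ for which the differences $Y_Q-U_Q[\Psi^{\rm ex}]$ are $O(h^r)$ and sum to zero over $\Omega$.

The block is connected. So the discrete divergence in (1) maps arrays on interior faces onto the cell arrays with zero sum, and it has a right inverse independent of $h$. Hence there is $\Psi=\Psi^{\rm ex}+O(h^r)$ with $U_Q[\Psi]=Y_Q$ for all $Q\subset\Omega$. This proves (9) and completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

Let $\psi(x)\ge0$ be a fixed smooth cutoff equal to 1 near the origin, and keep $\xi_i=x_i/h_i$.

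**Part 1.** Choose $t<1$ with $t\tau>\omega_r$. Then choose $p\in\mathcal P$ with
$$
\int_{[0,1]^d}(p-t\tau\,\theta\cdot\nabla p)=-1.
$$
The positive functions $\rho=\psi h^{r-1}p(\xi)+h^r$ are bounded in $C^r$, because $h^{r-1}p(\xi)$ is a polynomial in $x$ with bounded coefficients.

Transport $\rho$ with the constant velocity $v_i=t\alpha_i$. For the Euler equations, use this $\rho$ and $v$ with a small constant $T>0$, and consider the density equation. With exact fluxes, the new average in the cell $\xi\in[0,1]^d$ is $-h^{r-1}+h^r$. To make it nonnegative, one of the $2d$ fluxes must change by at least $ch^{r-1}$.

**Part 2.** By Proposition 4, we can choose $t<1$ so that $\mu=t\tau\theta$ satisfies $|\mu|^2>1/12$. Put $V=t\alpha$ and $e=\mu/|\mu|$, and take
$$
\rho=1,\qquad T=h^4,\qquad v=V+\psi\,h\,(e\cdot\xi)\,e_1.
$$
Here $h\,e\cdot\xi$ is a fixed linear function of $x$. If $\psi\le1$ has small support, these profiles belong to (E) for small $h$.

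The linear functionals $\ell_z(\rho,m,E)=E-z\cdot m+\rho|z|^2/2$ are nonnegative on $K$. They are the ones used in geometric quasilinearization [16]. They satisfy
$$
\ell_z(u)=\frac\rho2|v-z|^2+\frac{\rho T}{\gamma-1},\qquad
\ell_z(f_i(u))=v_i\ell_z(u)+\rho T(v_i-z_i).
$$

Take a cube of $N^d$ cells at the origin, with $N$ fixed. For each cell put $z_Q=V+h(e\cdot\xi_Q-|\mu|)e_1$. On $Q$,
$$
\ell_{z_Q}(u)=\frac{h^2}2\big(e\cdot(\xi-\xi_Q)+|\mu|\big)^2+O(h^4),\qquad
\frac{\Delta t}{h_i}\ell_{z_Q}(f_i(u))=\mu_i\ell_{z_Q}(u)+O(h^3).
$$
Applying $\ell_{z_Q}$ to the update with exact fluxes therefore gives
$$
\frac{h^2}2\Big(\frac1{12}-|\mu|^2\Big)+O(h^3).
$$

Suppose that the flux errors are $O(h^2)$ and the new averages lie in $K$. Sum the inequalities $\ell_{z_Q}(\bar u_Q^{\rm new})\ge0$ over the cube. Since $\ell_{z_Q}=\ell_V+O(h)$, the errors on interior faces cancel up to $O(h^3)$. Dividing by $h^2$ and letting $h\to0$, we get
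$$
0\le\frac{N^d}2\Big(\frac1{12}-|\mu|^2\Big)+C_1N^{d-1},
$$
with $C_1$ independent of $N$. This is false for large $N$. ∎

**Consequence for [1].** Take $d=1$ and $\tau=1/2>1/\sqrt{12}$ in Part 2. For small $h$, the scheme of [1] has $b=0$ and $a\le\alpha$ on these profiles, so its theorem makes the step BP. Its flux error is therefore not $O(h^2)$. That flux does not depend on $\Delta t$, so the loss persists for every time step.

## 6. Proof of Proposition 4

A nonzero nonnegative polynomial has even degree. So the elements of $\mathcal P$ have degree at most $2k-2$. For $r=2$ they are constants, and $\omega_2=\infty$.

**Orders 3 and 4.** Every $p\in\mathcal P$ is a sum of squares of affine functions $q=c_0+c\cdot(\xi-\xi_Q)$. For these,
$$
\int_Qq^2=c_0^2+|c|^2/12,\qquad \int_Q\theta\cdot\nabla(q^2)=2c_0\,\theta\cdot c.
$$
The largest ratio of the second quantity to the first is $\sqrt{12}\,|\theta|$.

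**One dimension.** Every $p\in\mathcal P$ is a sum of squares of polynomials of degree at most $k-1$. In the orthonormal Legendre basis on $[0,1]$, the form $q(1)^2-q(0)^2$ has matrix $xx^T-yy^T$, where
$$
x_j=\sqrt{2j+1},\qquad y_j=(-1)^jx_j,\qquad 0\le j<k.
$$
We have $|x|^2=|y|^2=k^2$ and $|x\cdot y|=k$. The matrix has rank at most two and trace zero, and its square has trace $2k^4-2k^2$. Its largest eigenvalue is therefore $k\sqrt{k^2-1}$. Applying this bound along coordinate lines gives the stated inequality for every $d$.

**Orders 5 and 6 with $\theta=(\frac12,\frac12)$.** By Hilbert's theorem, nonnegative bivariate quartics are sums of squares of quadratics. Use the product Legendre basis. The form $\int\theta\cdot\nabla(q^2)$ couples the indices $(10,01)$ only with $(00,20,11,02)$, through the block
$$
H=\begin{pmatrix}\sqrt3&\sqrt{15}&\sqrt3&0\\ \sqrt3&0&\sqrt3&\sqrt{15}\end{pmatrix},\qquad
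HH^T=\begin{pmatrix}21&6\\6&21\end{pmatrix}.
$$
The largest eigenvalue of the form is thus $\sqrt{27}$.

**Cell average decompositions.** Such a decomposition [4] writes the cell average of every polynomial of degree at most $r-1$ as a nonnegative combination of face averages and point values. It permits the Courant number $\tau$ only if both faces in direction $i$ have weight at least $\tau\theta_i$. For $p\in\mathcal P$ this gives
$$
\int p\ge\tau\sum_i\theta_i\int_{\xi_i=1}p\ge\tau\int\theta\cdot\nabla p.
$$
Hence $\tau\le\omega_r$. ∎
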